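\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Singular vectors by a single covering]
{Friendly measures and singular vectors by a single covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
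\maketitle

\section{Introduction}

Dirichlet's theorem provides every $\x\in\R^n$ with rational
approximations of a certain quality, at every bound on the denominator.
The vectors for which this quality can eventually be improved by any
constant factor are the \emph{singular} vectors of Khintchine. They form
a Lebesgue null set, and one would like to know which other measures,
for instance on curves or on fractals, also give them no mass.

The question makes sense with weights on the coordinates and with a
sparse set of bounds. Let
\begin{equation}\label{eq:weights}
\vr=(r_1,\dots,r_n),\qquad r_i>0,\qquad r_1+\dots+r_n=1,
\end{equation}
and let $\TT\subset[1,\infty)$ be unbounded. Write
$\x\in\Sing(\vr,\TT)$ if, for each $\delta>0$ and all sufficiently large
$T\in\TT$, the system
\begin{equation}\label{eq:sing}
\max_{1\le i\le n}|qx_i-p_i|^{1/r_i}<\frac{\delta}{T},\qquad q<\delta T
\end{equation}
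has a solution $\p\in\Z^n$, $q\in\N$. Khintchine's notion corresponds to
equal weights and $\TT=[1,\infty)$.

The first result on a curve, the parabola, is due to Davenport and
Schmidt \cite{DS}. Kleinbock and Weiss treated all the \emph{friendly}
measures of \cite{KLW}. This class, defined in \S\ref{sec:friendly},
contains the volume measures on nondegenerate manifolds and the natural
measures on many self-similar sets. Our purpose is to give a short,
self-contained proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{KW}}]\label{thm:main}
Let $\mu$ be a friendly measure on $\R^n$. Then $\Sing(\vr,\TT)$ is
$\mu$-null for every $\vr$ satisfying \eqref{eq:weights} and every
unbounded $\TT\subset[1,\infty)$.
\end{thm}

The difficult part of the proof in \cite{KW} is contained in the
quantitative nondivergence theorem \cite[Theorem 4.3]{KLW}, and later
extensions such as \cite{KW2,DT} also rest on versions of that theorem.
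Its proof, which comes from Margulis \cite{Mar} and Kleinbock--Margulis
\cite{KM}, protects most points by flags of rational subspaces. The
flags are built by an induction over partially ordered sets, with new
Besicovitch coverings at each stage. De Saxc\'e \cite{dS} has given
another proof of quantitative nondivergence, by means of
Harder--Narasimhan filtrations and Grayson polygons.

For planar lattices there is a well-known and much easier argument (see
\cite{Kl}). A unimodular lattice in $\R^2$ cannot have two independent
short vectors, so the regions in which different primitive vectors are
short do not overlap, and estimates on these regions can simply be added.
We show that the same plan works in every dimension. To each point whose
lattice has a short vector we attach \emph{one} subspace and \emph{one}
ball. Among the subspaces whose weighted covolume is small at the point,
we take one for which it stays below $1$ on the largest ball. It turns
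out that balls attached to distinct subspaces of equal dimension are
disjoint. A Vitali selection then finishes the proof. No flags or
filtrations are constructed, there is no induction on subspaces, and
Besicovitch's theorem is not needed. The resulting measure estimate has a
smaller exponent than that of \cite{KLW}, which has no effect on
Theorem~\ref{thm:main}.

Several ingredients are borrowed, although we prove all that we use. The
passage to lattices in \S\ref{sec:lattices} is Dani's \cite{Dani}. The
reductions in \S\S\ref{sec:friendly}--\ref{sec:quant} are shortened
forms of those in \cite{KM,KLW,KW}, and the use of good functions on
maximal balls comes from the same papers. The covolume inequality of
Lemma~\ref{lem:submod}, and its use in proving that a subspace is unique,
belong to the reduction theory of Stuhler \cite{St} and Grayson
\cite{Gr}, which also underlies \cite{dS}. Breuillard and de Saxc\'e
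\cite{BS} transfer this inequality to a family of lattices by evaluating
it at a typical point, as we do. The weights on the covolumes are those
of Eskin, Margulis and Mozes \cite[\S5]{EMM}, who combined them with the
same inequality to construct height functions; see \cite{Kh} for an
application of such functions to singular vectors on self-similar sets.
What appears to be new is the choice of balls and their disjointness,
that is, Steps 1 and 2 of \S\ref{sec:cover}.

\section{Singular vectors and short lattice vectors}\label{sec:lattices}

We use the Euclidean norm on $\R^{n+1}$ and on its exterior powers. For
$\vr$ as in \eqref{eq:weights}, $t\ge0$ and $\x\in\R^n$, put
\[
g_t=\diag(e^{r_1t},\dots,e^{r_nt},e^{-t}),\qquad
\tau(\x)=\begin{pmatrix}I_n&\x\\0&1\end{pmatrix},\qquad
h_t(\x)=g_t\tau(\x).
\]
If $h$ is a continuous map from an open set $U\subset\R^n$ to
$\SL(n+1,\R)$ and $\lambda>0$, consider the open set
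\[
E(h,\lambda)=\big\{\x\in U:\|h(\x)\vv\|<\lambda
\text{ for some }\vv\in\Z^{n+1}\smallsetminus\{0\}\big\}.
\]

\begin{lem}\label{lem:dani}
Let $\x\in\Sing(\vr,\TT)$ and $\lambda>0$. Then $\x\in E(h_t,\lambda)$
for all sufficiently large $t$ with $e^t\in\TT$.
\end{lem}

\begin{proof}
If $(\p,q)$ solves \eqref{eq:sing} with $T=e^t$, the coordinates of
$h_t(\x)(-\p,q)$ are smaller in absolute value than
$\delta^{r_1},\dots,\delta^{r_n},\delta$ respectively. Take $\delta$
small enough.
\end{proof}

\section{Friendly measures and the main estimate}\label{sec:friendly}

Throughout, $\mu$ is a locally finite Borel measure on $\R^n$.
\emph{All balls are open and centered in $\supp\mu$}, so they have
positive finite measure. We write $aB$ for the ball concentric with $B$
whose radius is $a$ times as large, and set
\[
\|f\|_{B}=\sup\{|f(\x)|:\x\in B\cap\supp\mu\}.
\]

Let $U\subset\R^n$ be open and let $C,\alpha,D>0$. The measure $\mu$ is
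\begin{itemize}
\item \emph{nonplanar} if every affine hyperplane is $\mu$-null;
\item \emph{$D$-Federer on $U$} if $\mu(3B)\le D\mu(B)$ for every ball
$B$ with $3B\subset U$;
\item \emph{$(C,\alpha)$-decaying on $U$} if
\begin{equation}\label{eq:decay}
\mu\big(B\cap\{d_\LL<s\}\big)\le
C\big(s/\|d_\LL\|_B\big)^\alpha\mu(B)
\end{equation}
for every ball $B\subset U$, every $s>0$ and every affine hyperplane
$\LL$, where $d_\LL$ denotes the distance to $\LL$.
\end{itemize}
A nonplanar measure is \emph{friendly} if almost every point has an open
neighborhood on which the last two properties hold, with constants that
may depend on the point.

\begin{thm}\label{thm:estimate}
Let $\mu$ be nonplanar, and both $D$-Federer and $(C,\alpha)$-decaying on
$U$. Let $B_0$ be a ball with $4B_0\subset U$. Then there is $\tilde C$
such that, for all $\vr$ as in \eqref{eq:weights}, all $t\ge0$ and all
$\lambda>0$,
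\[
\mu\big(B_0\cap E(h_t,\lambda)\big)\le
\tilde C\lambda^{\alpha/(2n+1)}\mu(B_0).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem
\ref{thm:estimate}]
Up to a null set, $\R^n$ is covered by countably many balls $B_0$ to
which Theorem~\ref{thm:estimate} applies. Fix one of them, and choose
$t_j\to\infty$ with $e^{t_j}\in\TT$. For every $\lambda>0$,
Lemma~\ref{lem:dani} gives
\[
B_0\cap\Sing(\vr,\TT)\subset
\bigcup_{N\ge1}\ \bigcap_{j\ge N}\big(B_0\cap E(h_{t_j},\lambda)\big).
\]
The union is increasing, so its measure is at most
$\tilde C\lambda^{\alpha/(2n+1)}\mu(B_0)$. Let $\lambda\to0$.
\end{proof}

\section{Covolumes and nondivergence}\label{sec:quant}

We call a continuous function $f$ \emph{$(C,\alpha)$-good on $U$} if
\begin{equation}\label{eq:good}
\mu\big(B\cap\{|f|<\vre\|f\|_B\}\big)\le C\vre^\alpha\mu(B)
\end{equation}
for all balls $B\subset U$ and all $0<\vre\le1$.

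For a rational subspace $V\subset\R^{n+1}$ and $g\in\SL(n+1,\R)$, let
$\ell_V(g)$ be the covolume of $g(V\cap\Z^{n+1})$ in $gV$. Thus
\[
\ell_V(g)=\|g\vv_1\wedge\dots\wedge g\vv_k\|
\]
for any basis $\vv_1,\dots,\vv_k$ of the group $V\cap\Z^{n+1}$. An empty
wedge product is $1$, so $\ell_V\equiv1$ when $V$ is $\{0\}$ or
$\R^{n+1}$. The other rational subspaces will be called
\emph{nontrivial}.

The following form of quantitative nondivergence is proved in
\S\ref{sec:cover}.

\begin{thm}\label{thm:nondiv}
Let $\mu$ be $D$-Federer on $U$, let $B_0$ be a ball with
$4B_0\subset U$, let $h:U\to\SL(n+1,\R)$ be continuous, and let
$0<\vre\le1$. Assume that for every nontrivial rational subspace $V$,
\begin{itemize}
\item[(i)] $\ell_V\circ h$ is $(C,\alpha)$-good on $U$;
\item[(ii)] $\|\ell_V\circ h\|_{B_0}\ge\vre^{2n}$.
\end{itemize}
Then
\[
\mu\big(B_0\cap E(h,\vre^{2n+1})\big)\le2nCD^3\vre^\alpha\mu(B_0).
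\]
\end{thm}

The next lemma checks its hypotheses for the maps $h_t$.

\begin{lem}\label{lem:check}
In the setting of Theorem~\ref{thm:estimate} there is $c=c(\mu,B_0)>0$
such that, for all $\vr$, all $t\ge0$ and all nontrivial $V$, the
function $\ell_V\circ h_t$ is $(C,\alpha)$-good on $U$ and satisfies
$\|\ell_V\circ h_t\|_{B_0}\ge c$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Write $\lambda=\vre^{2n+1}$ and put $\vre_0=\min(1,c^{1/(2n)})$. If
$\vre\le\vre_0$, Theorem~\ref{thm:nondiv} applies to $h_t$. If
$\vre>\vre_0$, use the trivial bound $\mu(B_0)$. The constant
$\tilde C=\max(2nCD^3,\vre_0^{-\alpha})$ serves in both cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:check}]
Let $\vv_1,\dots,\vv_k$ be a basis of $V\cap\Z^{n+1}$, and let $q_i$ be
the last coordinate of $\vv_i$, so that
$\tau(\x)\vv_i=\vv_i+q_i(\x,0)$. In the expansion of
$\tau(\x)\vv_1\wedge\dots\wedge\tau(\x)\vv_k$, every term containing
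$(\x,0)$ twice vanishes. Hence the standard coordinates $\varphi_I(\x)$
of this product, indexed by the $k$-element sets
$I\subset\{1,\dots,n+1\}$, are affine functions of $\x$ with integer
coefficients. In particular $\ell_V(h_t(\x))=\|F(\x)\|$, where
\[
F(\x)=h_t(\x)\vv_1\wedge\dots\wedge h_t(\x)\vv_k
\]
is an affine map.

Every real affine function $\varphi$ satisfies \eqref{eq:good}. Indeed,
if $\varphi$ is constant the set in question is empty; otherwise
$|\varphi|$ is a multiple of some $d_\LL$, and \eqref{eq:decay} applies.
Given a ball $B\subset U$ and $\y\in B\cap\supp\mu$, take
$\varphi(\x)=\langle F(\x),F(\y)\rangle/\|F(\y)\|$. Then
$|\varphi(\x)|\le\|F(\x)\|$ and $\|\varphi\|_B\ge\|F(\y)\|$, whence
\[
\mu\big(\{\x\in B:\|F(\x)\|<\vre\|F(\y)\|\}\big)\le C\vre^\alpha\mu(B).
\]
Letting $\|F(\y)\|$ increase to its supremum shows that
$\ell_V\circ h_t$ is good.

Since $\mu$ is nonplanar, $\|\cdot\|_{B_0}$ is a norm on the
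finite-dimensional space of affine functions. It is therefore at least
some $c>0$ on all nonzero affine functions with integer coefficients.
The vectors $(-\x,1)$, $\x\in\R^n$, span $\R^{n+1}$, so one of them lies
outside $V$. For this $\x$ we have $(0,\dots,0,1)\notin\tau(\x)V$, and
so $\tau(\x)V$ projects injectively to the first $n$ coordinates. Thus
$\varphi_I\not\equiv0$ for some $I\subset\{1,\dots,n\}$. The matrix
$g_t$ multiplies this coordinate by $\prod_{i\in I}e^{r_it}\ge1$.
Consequently $\|\ell_V\circ h_t\|_{B_0}\ge\|\varphi_I\|_{B_0}\ge c$.
\end{proof}

\section{The covering argument}\label{sec:cover}

We need one classical fact about lattices; see \cite[Lemma 5.6]{EMM}.

\begin{lem}\label{lem:submod}
For any rational subspaces $V,W$ one has
$\ell_{V\cap W}\,\ell_{V+W}\le\ell_V\,\ell_W$.
\end{lem}

\begin{proof}
Fix $g$ and put $\Lambda=g\Z^{n+1}$. Take a basis $(\vu_i)$ of
$\Lambda\cap g(V\cap W)$. Complete it by vectors $(\vv_i)$ to a basis of
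$\Lambda\cap gV$, and by vectors $(\vw_i)$ to a basis of
$\Lambda\cap gW$. Let $\vu,\vv,\vw$ be the wedge products of the three
lists. Together the lists form a basis of a subgroup of finite index in
$\Lambda\cap g(V+W)$, so
\[
\frac{\ell_{V+W}(g)}{\ell_V(g)}
\le\frac{\|\vu\wedge\vv\wedge\vw\|}{\|\vu\wedge\vv\|}
\le\frac{\|\vu\wedge\vw\|}{\|\vu\|}
=\frac{\ell_W(g)}{\ell_{V\cap W}(g)}.
\]
For the middle inequality, note that its two sides are the volumes of the
parallelepiped spanned by the $\vw_i$ after orthogonal projection to
$(gV)^\perp$ and to the larger space $(g(V\cap W))^\perp$ respectively.
Orthogonal projection does not increase volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondiv}]
Put $\kappa=CD^2\vre^\alpha$. As $D\ge1$, the assertion is trivial unless
$\kappa<1/2$, which we now assume. For a rational subspace $V$ of
dimension $k$, define the weighted covolume
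\[
f_V=\vre^{-2k(n+1-k)}\,\ell_V\circ h.
\]
The two trivial subspaces have $f_V\equiv1$, and the others have
$k(n+1-k)\ge n$. By (i) and (ii), \emph{every} $f_V$ is therefore
$(C,\alpha)$-good on $U$ and satisfies $\|f_V\|_{B_0}\ge1$.

If $V\ne W$ both have dimension $k$, then $V\cap W$ and $V+W$ have
dimensions $k-m$ and $k+m$ for some $m\ge1$. The function
$s(k)=k(n+1-k)$ satisfies $s(k-m)+s(k+m)=2s(k)-2m^2$. Hence
Lemma~\ref{lem:submod} gives
\begin{equation}\label{eq:gain}
f_{V\cap W}\,f_{V+W}\le\vre^4f_V\,f_W
\qquad(V\ne W,\ \dim V=\dim W).
\end{equation}

\medskip
\noindent\emph{Step 1: one ball and one subspace for each point.}
Let $\rho$ be the radius of $B_0$, and let
$A=B_0\cap E(h,\vre^{2n+1})\cap\supp\mu$. For $\x\in A$, consider the
pairs $(B,V)$, where $B$ is a ball centered at $\x$ of radius
$3^{-j}\rho$ for some integer $j\ge0$ and $V$ is a rational subspace,
such that
\begin{equation}\label{eq:pair}
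f_V(\x)<\vre\qquad\text{and}\qquad\|f_V\|_{3B}<1.
\end{equation}
Such pairs exist. Indeed, if $\vv$ is a nonzero integer vector with
$\|h(\x)\vv\|<\vre^{2n+1}$, then $V=\R\vv$ satisfies the first
condition, and by continuity it satisfies the second for large $j$.
Choose a pair $(B_\x,V_\x)$ \emph{whose ball has the largest radius}.

Clearly $V_\x$ is nontrivial. Also $j\ge1$ for this pair, since for $j=0$
the ball $3B$ contains $B_0$. Thus $B_\x\subset3B_0$ and
$9B_\x\subset4B_0\subset U$. By maximality, no pair $(3B_\x,W)$ satisfies
\eqref{eq:pair}. It follows that
\[
\|f_{V_\x}\|_{9B_\x}\ge1,\qquad\text{and}\qquad
\|f_W\|_{9B_\x}\ge\vre\quad\text{for every rational }W.
\]
Apply \eqref{eq:good} on $9B_\x$ and use $\mu(9B_\x)\le D^2\mu(B_\x)$.
This yields
\begin{align}
\mu\big(9B_\x\cap\{f_{V_\x}<\vre\}\big)&\le\kappa\,\mu(B_\x),
\label{eq:own}\\
\mu\big(9B_\x\cap\{f_W<\vre^2\}\big)&\le\kappa\,\mu(B_\x)
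\quad\text{for every rational }W.\label{eq:any}
\end{align}

\medskip
\noindent\emph{Step 2: if $B_\x$ meets $B_\y$ and
$\dim V_\x=\dim V_\y$, then $V_\x=V_\y$.}
By symmetry we may assume that the radius of $B_\x$ is at most that of
$B_\y$, so that $B_\x\subset3B_\y$. By \eqref{eq:pair}, both $f_{V_\x}$
and $f_{V_\y}$ are then less than $1$ on $B_\x\cap\supp\mu$. If
$V_\x\ne V_\y$, inequality \eqref{eq:gain} shows that
\[
B_\x\cap\supp\mu\ \subset\
\{f_{V_\x\cap V_\y}<\vre^2\}\cup\{f_{V_\x+V_\y}<\vre^2\}.
\]
Now \eqref{eq:any} gives $\mu(B_\x)\le2\kappa\,\mu(B_\x)$, contrary to
$\kappa<1/2$.

\medskip
\noindent\emph{Step 3: summation.}
Fix $1\le k\le n$ and let $A_k=\{\x\in A:\dim V_\x=k\}$. Make the usual
Vitali selection from the balls $B_\x$, $\x\in A_k$: go through the radii
in decreasing order, and at each radius add a maximal collection of balls
disjoint from one another and from those already chosen. The result is a
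countable disjoint family $\{B_\y:\y\in Y\}$, with $Y\subset A_k$, such
that each $B_\x$, $\x\in A_k$, meets a chosen ball $B_\y$ of at least its
own radius. In that case $\x\in3B_\y$, and Step~2 gives
$f_{V_\y}(\x)=f_{V_\x}(\x)<\vre$. Hence
\[
A_k\subset\bigcup_{\y\in Y}\big(9B_\y\cap\{f_{V_\y}<\vre\}\big).
\]
By \eqref{eq:own}, the open set on the right has measure at most
\[
\kappa\sum_{\y\in Y}\mu(B_\y)\le\kappa\,\mu(3B_0)\le\kappa D\mu(B_0).
\]
Summing over $k$ we obtain $\mu(A)\le nCD^3\vre^\alpha\mu(B_0)$. This
proves Theorem~\ref{thm:nondiv}, and with it
Theorems~\ref{thm:estimate} and~\ref{thm:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:estimate} also contains the measure estimate
\cite[Theorem 3.1]{KW} as it is stated there, namely with some positive
exponent and for large $t$. The method of flags gives the exponent
$\alpha$ in place of our $\alpha/(2n+1)$, and we do not recover that
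sharper bound.
\end{remark}

\end{document}
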